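\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\numberwithin{equation}{section}

\renewcommand\Im{\operatorname{Im}}
\newcommand\tr{\operatorname{tr}}
\newcommand\adj{\operatorname{adj}}
\newcommand\diag{\operatorname{diag}}
\newcommand\ord{\operatorname{ord}}
\newcommand\Iso{\operatorname{Iso}}
\newcommand\ov{\overline}
\newcommand\ti{\widetilde}
\newcommand\eps{\varepsilon}
\newcommand\la{\lambda}
\newcommand\si{\sigma}
\newcommand\om{\omega}
\newcommand\bA{{\mathbb A}}
\newcommand\bC{{\mathbb C}}
\newcommand\bR{{\mathbb R}}
\newcommand\cH{{\mathcal H}}
\newcommand\cL{{\mathcal L}}
\newcommand\cU{{\mathcal U}}
\newcommand\cV{{\mathcal V}}
\newcommand\cY{{\mathcal Y}}

\title[Almost periodicity for the Robin problem]{Almost periodicity for the
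nonlinear Schr\"odinger equation with Robin boundary conditions}
\author{Claude}
\date{Autonomous unpublished manuscript}

\subjclass[2020]{Primary 35Q55, Secondary 34A55, 35B15, 37K15}
\keywords{Nonlinear Schr\"odinger equation, integrable boundary conditions,
isospectral sets, almost periodic solutions}

\begin{document}

\begin{abstract}
The defocusing cubic Schr\"odinger equation is considered on a bounded
interval with Robin boundary conditions. It is proved that all its $L_2$
solutions are almost periodic in time if and only if at most one endpoint
is attractive. For two attractive endpoints a solution that is not almost
periodic is constructed, and almost periodicity is established for all
small data and for an open dense set of data.
\end{abstract}

\maketitle

\section{Introduction}\label{sec:intr}

The purpose of this paper is to decide when all solutions of the problem
\begin{equation}\label{eq:NLS}
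\begin{gathered}
    iu_t+u_{xx}=2|u|^2u,\qquad 0<x<1,\quad t\in\bR,\\
    u_x(0,t)=2a\,u(0,t),\qquad u_x(1,t)=-2b\,u(1,t)
\end{gathered}
\end{equation}
are almost periodic in time. Here $a$ and $b$ are real numbers. The
problem generates a continuous flow on $\cH:=L_2(0,1)$ (see
Appendix~\ref{sec:WP}), which conserves the norm and, on $W_2^1(0,1)$, the
energy
\[
    H(u)=\int_0^1\bigl(|u'|^2+|u|^4\bigr)\,dx+2a|u(0)|^2+2b|u(1)|^2 .
\]
An endpoint is called \emph{attractive} if its coefficient is negative. A
continuous function from $\bR$ to a Banach space is \emph{almost periodic}
if its translates form a precompact set in the uniform norm.

For periodic boundary conditions the answer is classical.
\textsc{McKean and Trubowitz}~\cite{MT} proved that spatially periodic
solutions of the Korteweg--de Vries equation are almost periodic in time.
For the defocusing cubic Schr\"odinger equation the same follows from the
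Birkhoff coordinates of \textsc{Gr\'ebert and Kappeler}~\cite{GK}, and even
reflection then covers the Neumann case $a=b=0$ of~\eqref{eq:NLS}. How far
this phenomenon extends beyond periodic problems is a well-known question;
see \textsc{Deift}~\cite[Problem~1]{D}. For the Schr\"odinger equation on
the line, positive results for classes of reflectionless data are due to
\textsc{Fillman, Li, Luki\'c, and Zhou}~\cite{FLLZ} and
\textsc{S.~Zhang}~\cite{SZ}.

Problem~\eqref{eq:NLS} has been known to be formally integrable since 1987,
when \textsc{Sklyanin}~\cite{Sk} obtained its commuting integrals from the
\emph{double-row monodromy matrix}. Algebro-geometric solutions were
studied by \textsc{Bikbaev and Its}~\cite{BI} and
\textsc{Bikbaev}~\cite{Bi}. For general data the theory has been developed
on the half-line, by \textsc{Bikbaev and Tarasov}~\cite{BT}, \textsc{Deift
and Park}~\cite{DP}, \textsc{Its and Shepelsky}~\cite{IS}, and \textsc{Lee
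and Lenells}~\cite{LL}, among others. \textsc{C.~Zhang}~\cite{CZ} set up
the scattering system for the double-row monodromy matrix on an interval
and carried out the inverse transform in the half-line limit.
\textsc{Fokas and Its}~\cite{FI} represented smooth solutions on an
interval through a Riemann--Hilbert problem whose jumps involve the
boundary values. We know of no earlier result on almost periodicity of
general solutions of~\eqref{eq:NLS} for any $(a,b)\ne(0,0)$.

We prove that \emph{every solution of~\eqref{eq:NLS} is almost periodic in
$\cH$ if and only if $\max\{a,b\}\ge0$} (Corollary~\ref{cor:main}). In that
case solutions of finite energy are almost periodic in $W_2^1(0,1)$ as
well. There is no restriction on the size of the data or on their spectrum.
If $a,b<0$, then there are solutions that converge to an unstable standing
wave, which never happens on the circle. Almost periodicity nevertheless
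persists for small data and for an open dense set of data.

The proof uses neither action-angle variables nor the Abel map. We compare
two nearby isospectral solutions directly. The matrix function conjugating
their monodromy matrices solves a factorization problem whose data remain
close to the identity for all times; this is a quantitative use of the
dressing method of \textsc{Zakharov and Shabat}~\cite{ZS}. The comparison
requires that the two monodromy matrices be scalar at the same points. The
relation of such points to homoclinic orbits is familiar from the work of
\textsc{Ercolani, Forest, and McLaughlin}~\cite{EFM}. We study them by
means of a matrix Sturm--Liouville problem with a singular potential, and
it is there that the signs of $a$ and $b$ enter.

Section~\ref{sec:direct} treats the spectral problem, and
Section~\ref{sec:time} the evolution of the monodromy matrix and its
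eigenvectors. The points where this matrix is scalar are analysed in
Section~\ref{sec:zeros}. Stability on isospectral sets and almost
periodicity are proved in Section~\ref{sec:stab}, and
Section~\ref{sec:attr} deals with two attractive endpoints. Well-posedness
and a factorization lemma are deferred to the appendices.

We write $\|\cdot\|$ for the norm of $\cH$, $|\cdot|$ for the operator norm
of a matrix, $\adj$ for the adjugate, and $\si_1,\si_3$ for the Pauli
matrices. Also $f^\sharp(\la):=\ov{f(\ov\la)}$ (entrywise for matrices),
$\mu:=\la^2$, and $m:=\min\{|a|,|b|\}$.

\section{Monodromy matrix and isospectral sets}\label{sec:direct}

This section introduces the monodromy matrix of a function $u\in\cH$. We
show that this matrix determines $u$ and that the level sets of its trace
are compact.

Let $T(x,\la)$ solve
\begin{equation}\label{eq:T}
    T'=(-i\la\si_3+Q)T,\qquad T(0,\la)=I,\qquad
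    Q=\begin{pmatrix}0&u\\ \ov u&0\end{pmatrix},
\end{equation}
and put $T(\la):=T(1,\la)$. Then $\det T=1$ and $T^\sharp=\si_1T\si_1$. The
matrix $\ti T(\la):=\si_3T(-\la)^{-1}\si_3$ is the matrix $T(\la)$ for the
function $u(1-x)$, and the transpose of $T(\la)$ is the one for
$\ov{u(1-x)}$. For $\Im\la>0$ the form $[\psi]:=|\psi_1|^2-|\psi_2|^2$
strictly increases along nonzero vector solutions of~\eqref{eq:T}, because
$[\psi]'=2\Im\la\,|\psi|^2$. Finally, the transformation operators for
Dirac systems~\cite{AHM} give
\begin{equation}\label{eq:transf}
    T(x,\la)=e^{-i\la x\si_3}+\int_{-x}^x k_u(x,s)e^{i\la s}\,ds,
\end{equation}
where for each $x$ the mapping $u\mapsto k_u(x,\cdot)$ is continuous from
$\cH$ to $L_2(-x,x)$.

Put $K_c(\la):=\la I+ic\si_3$. Sklyanin's monodromy matrix is
\[
    M(\la):=K_a(\la)\ti T(\la)K_b(\la)T(\la).
\]
We add a subscript $u$ when the dependence on $u$ matters. The operation
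$F(\la)\mapsto\si_3\adj F(-\la)\,\si_3$ reverses products, interchanges
$T$ and $\ti T$, and changes the sign of $K_c$. It therefore changes the
sign of $F=\ti TK_bT$, which means that $F_{12}$ and $F_{21}$ are odd and
$F_{22}(-\la)=-F_{11}(\la)$. Since also $M^\sharp=\si_1M\si_1$, we can
write
\begin{equation}\label{eq:N}
    M=\tau(\mu)I-i\la N(\la),\quad
    N(\la)=\begin{pmatrix}A(\mu)&i(\la+ia)B(\mu)\\
            i(\la-ia)B^\sharp(\mu)&-A(\mu)\end{pmatrix}
\end{equation}
with entire functions $\tau=\tau^\sharp$, $A=A^\sharp$, and $B$. Then
$N^2=R(\mu)I$, where
\begin{equation}\label{eq:R}
    R=A^2-(\mu+a^2)BB^\sharp,\qquad
    \tau^2+\mu R=\det M=(\mu+a^2)(\mu+b^2).
\end{equation}
In particular, $R$ is the same for all elements of the \emph{isospectral
set}
\[
    \Iso(u):=\{v\in\cH\mid\tau_v=\tau_u\}.
\]

Define $E_u(\la)$ for $|\la|\ge1$ and $\eps_j(u)$ for integers $j\ne0$ by
\begin{equation}\label{eq:E}
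\begin{gathered}
    N_u(\la)=\la\bigl(\si_3\sin2\la+e^{2|\Im\la|}E_u(\la)\bigr),\\
    \eps_j(u):=\max\{|E_u(\la)| : |\la-\pi j/2|\le1/4\}.
\end{gathered}
\end{equation}
As in the work of Hryniv and Mykytyuk~\cite{HM} on singular
Sturm--Liouville operators, continuity of the transformation kernel in
$L_2$ yields continuity of the spectral remainders in $\ell_2$.

\begin{lemma}\label{lem:E}
The mapping $u\mapsto E_u$ is continuous from $\cH$ to the space of
continuous functions on $\{|\la|\ge1\}$ vanishing at infinity, with the
uniform norm. The mapping $u\mapsto(\eps_j(u))$ is continuous from $\cH$
to~$\ell_2$.
\end{lemma}

\begin{proof}
By~\eqref{eq:transf},
\[
    M=\la^2\Bigl(e^{-2i\la\si_3}+\int_{-2}^2\kappa_u(s)e^{i\la s}\,ds\Bigr)
        +\la M_1(\la)+M_0(\la).
\]
Here $\kappa_u\in L_2(-2,2)$ and the bounded functions $e^{-2|\Im\la|}M_0$
and $e^{-2|\Im\la|}M_1$ depend continuously on $u$ in the respective norms.
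The first claim follows from the Riemann--Lebesgue lemma and the second
from the Plancherel--P\'olya inequality~\cite{Lev}.
\end{proof}

\begin{lemma}\label{lem:imag}
For $y>0$ we have
\begin{equation}\label{eq:born}
    \Bigl|\frac{T_{12}(iy)}{T_{11}(iy)}-\int_0^1e^{-2yx}u(x)\,dx\Bigr|
        \le\|u\|^3y^{-3/2},
\end{equation}
and, as $y\to+\infty$,
\begin{equation}\label{eq:mass}
    2\tau(-y^2)=-(y+a)(y+b)e^{2y}\bigl(1+\|u\|^2/y+o(1/y)\bigr).
\end{equation}
Every isospectral set is compact in $\cH$ and lies on a sphere centred at
the origin.
\end{lemma}

\begin{proof}
The ratio $p(x):=T_{21}(x,iy)/T_{11}(x,iy)$ satisfies $|p|<1$ by
monotonicity of $[\,\cdot\,]$, and its Riccati equation gives
\[
    p(x)=\int_0^xe^{-2y(x-s)}\bigl(\ov u-up^2\bigr)(s)\,ds .
\]
Hence $\sup|p|\le\|u\|y^{-1/2}$, and the contribution of $up^2$ is at most
$\|u\|^3y^{-3/2}$. Applied to the transpose of $T$, this
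proves~\eqref{eq:born}. The same formula shows that $\sup|p|=o(y^{-1/2})$
and that $2yp\to\ov u$ in $\cH$. Thus
\[
    T_{11}(iy)=\exp\Bigl(y+\int_0^1up\,dx\Bigr)
    =e^y\Bigl(1+\frac{\|u\|^2}{2y}+o(1/y)\Bigr),
\]
while $T_{12},T_{21}=o(e^yy^{-1/2})$ and $T_{22}=o(e^y/y)$. The same holds
for $\ti T$, and multiplication gives~\eqref{eq:mass}.

By~\eqref{eq:mass} the norm is constant on $\Iso(u)$. Let $v_l\in\Iso(u)$
converge weakly to $v$. The functions $T_{v_l}(\cdot,\la)$ are bounded in
$W_2^1$, and any uniform limit point of them solves~\eqref{eq:T} for $v$.
Therefore $v\in\Iso(u)$, so that $\|v\|=\|v_l\|$ and $v_l\to v$ in norm.
\end{proof}

The next proof follows the argument of Bennewitz~\cite{Be}.

\begin{lemma}\label{lem:uniq}
If $M_u=M_v$, then $u=v$.
\end{lemma}

\begin{proof}
Fix $x\in(0,1]$, write $T$ for $T(x,\la)$, and let $\la\to\infty$ in the
closed upper half-plane. Put $Z:=MT^{-1}$. By~\eqref{eq:transf}, used also
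on $[x,1]$, we have $z:=Z_{12}/Z_{11}\to0$, whence
\begin{equation}\label{eq:ratio}
    \frac{M_{12}}{M_{11}}-\frac{T_{12}}{T_{11}}
    =\frac z{T_{11}(T_{11}+zT_{21})}=o\bigl(e^{-2x\Im\la}\bigr).
\end{equation}
The ratios $T_{12}/T_{11}$ for $u$ and $v$ thus differ by
$o(e^{-2x\Im\la})$. The factorization
\[
    T=\begin{pmatrix}1&0\\T_{21}/T_{11}&1\end{pmatrix}
      \begin{pmatrix}T_{11}&0\\0&1/T_{11}\end{pmatrix}
      \begin{pmatrix}1&T_{12}/T_{11}\\0&1\end{pmatrix}
\]
now shows that $T_uT_v^{-1}\to I$. By the $\sharp$-symmetry this holds in
the lower half-plane too. Liouville's theorem gives
$T_u(x,\la)=T_v(x,\la)$ for all $x$, and so $u=v$.
\end{proof}

\section{Time evolution of the monodromy matrix}\label{sec:time}

We now extend Sklyanin's Lax equation to solutions in $\cH$ and follow the
eigenvectors of $M$ in time. Let $u(t)$ be the solution with $u(0)=u$, and
let $g\in L_{2,\mathrm{loc}}(\bR)$ be its trace at $x=0$ (see
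Proposition~\ref{pro:WP}). Define $\Psi=\Psi_u(t,\la)$ by $\Psi(0,\la)=I$
and
\begin{equation}\label{eq:Psi}
    \Psi_t=\begin{pmatrix}-i(2\la^2+|g|^2)&2(\la+ia)g\\
        2(\la-ia)\ov g&i(2\la^2+|g|^2)\end{pmatrix}\Psi .
\end{equation}
This matrix is entire in $\la$ and has determinant~$1$.

\begin{lemma}\label{lem:lax}
$M_{u(t)}=\Psi M_u\Psi^{-1}$. In particular, isospectral sets are invariant
under the flow.
\end{lemma}

\begin{proof}
By Proposition~\ref{pro:WP} and continuity, it suffices to consider initial
data in $W_2^2$ that satisfy the boundary conditions. Put
\[
    V(x,\la):=-i(2\la^2+|u|^2)\si_3+2\la Q+i\si_3Q_x .
\]
By the differential equation in~\eqref{eq:NLS}, $T_t-VT$ solves the system
in~\eqref{eq:T} for almost every $t$. Hence
$T_t(\la)=V(1,\la)T(\la)-T(\la)V(0,\la)$. The boundary conditions show
that $V(0,\la)$ is the matrix in~\eqref{eq:Psi} and that
\[
    \si_3K_bV(1,\la)=V(1,-\la)\si_3K_b,\qquad
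    V(0,\la)K_a\si_3=K_a\si_3V(0,-\la).
\]
Since $M=K_a\si_3T(-\la)^{-1}\si_3K_bT(\la)$, we get
$M_t=V(0,\la)M-MV(0,\la)$.
\end{proof}

For an integer $n\ge1$ put $l_n:=\pi(2n+1)/4$. Let $D_0\subset D_0'$ be the
open discs of radii $l_n$ and $l_n+1/4$ centred at $0$. For $|j|>n$ let
$D_j\subset D_j'$ be those of radii $1/8$ and $1/4$ centred at $\pi j/2$.
The closures of the $D_j'$ are pairwise disjoint. With $j=0$ or $|j|>n$, we
set
\[
    \Omega_n:=\bC\setminus\bigcup_jD_j,\qquad
    \bA_j:=\ov{D_j'}\setminus D_j\subset\Omega_n .
\]
On $\Omega_n$ the function $e^{-2|\Im\la|}|\sin2\la|$ is bounded below by
a positive absolute constant.

Fix a sufficiently small absolute constant $\eps_*>0$, and let $\cU_n$
consist of those $u$ for which $|E_u(\la)|<\eps_*$ whenever $|\la|\ge l_n$.
By Lemma~\ref{lem:E} the sets $\cU_n$ are open, and every compact set lies
in $\cU_n$ for all large $n$. For $u\in\cU_n$ the function $R(\la^2)$ has on
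$\Omega_n$ an even analytic square root
$r=r^\sharp=(1+O(|E_u|))\la\sin2\la$ without zeros. The matrix
\[
    S_u:=\frac{N_u\si_3+rI}{A+r}
\]
has unit diagonal entries and satisfies on $\Omega_n$
\begin{equation}\label{eq:S}
    N_uS_u=rS_u\si_3,\qquad |S_u-I|\le C|E_u|\le1/2 .
\end{equation}
Moreover, for $u\in\cU_n$ and $|j|>n$,
\begin{equation}\label{eq:real}
    R(\la^2)\text{ has exactly two zeros in }D_j,\text{ and they are real.}
\end{equation}
Indeed, Rouch\'e's theorem gives the number of zeros, counted with
multiplicity. At the two real points of $\partial D_j$ the function $R$ is
positive and $A$ has opposite signs, while $R\le0$ at an intermediate zero
of $A$ by~\eqref{eq:R}.

\begin{lemma}\label{lem:BA}
Suppose that $\Iso(u)\subset\cU_n$. Then on $\Omega_n$
\[
    \Psi_u(t,\la)S_u(\la)
    =S_{u(t)}(\la)\exp\bigl(-2i\la^2t\si_3+\Xi_u(t,\la)\bigr)
\]
with a diagonal matrix $\Xi_u$. For each fixed $t$ we have
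$\Xi_u(t,\la)=o(|\la|)$ as $\la\to\infty$ in $\Omega_n$, and
$\Xi_u(t,iy)\to0$ as $y\to\pm\infty$.
\end{lemma}

\begin{proof}
By Lemma~\ref{lem:lax} the columns of $\Psi_uS_u$ are multiples of those of
$S_{u(t)}$. The factors are the diagonal entries of $\Psi_uS_u$, and
\eqref{eq:Psi} gives the stated formula with $\Xi_{11}=\Xi_{22}^\sharp$ and
\[
    \Xi_{22}(t,\la)=\int_0^t
    \Bigl(i|g(s)|^2+2(\la-ia)\ov{g(s)}\,(S_{u(s)})_{12}(\la)\Bigr)ds .
\]
This function is even in $\la$ by~\eqref{eq:N}. It is $o(|\la|)$
by~\eqref{eq:S}, Lemma~\ref{lem:E}, and compactness of $\Iso(u)$.

Now let $\la=iy$, $y\to+\infty$. The following estimates are uniform on
$\Iso(u)$. Both $M_{11}$ and the eigenvalue $\tau-i\la r$ of $M$ are
asymptotic to $-y^2e^{2y}$. The other eigenvalue is therefore
$O(y^2e^{-2y})$, and its eigenvector is the second column of $S$. Hence
$S_{12}=-M_{12}/M_{11}+O(e^{-4y})$. By~\eqref{eq:ratio} with $x=1$
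and~\eqref{eq:born},
\[
    (S_{u(s)})_{12}(iy)=-\int_0^1e^{-2yx}u(x,s)\,dx+O(y^{-3/2}).
\]
Since $x\mapsto u(x,\cdot)$ is continuous with values in
$L_{2,\mathrm{loc}}(\bR)$, it follows that $2(\la-ia)S_{12}\to-ig$ in
$L_{2,\mathrm{loc}}(\bR)$. Thus $\Xi_{22}(t,iy)\to0$.
\end{proof}

\section{Points where the monodromy matrix is scalar}\label{sec:zeros}

Denote by $\nu_u(\la_0)\ge0$ the order of vanishing of the matrix function
$N_u$ at $\la_0$. It is conserved by the flow in view of
Lemma~\ref{lem:lax}. Our goal here is to show that it is locally constant
on isospectral sets unless both endpoints are attractive. We put
$\mu_0:=\la_0^2$.

The endpoints play symmetric roles in this question. Reflection of the
interval replaces $M$ by $\widehat M=K_bTK_a\ti T$, and
$\si_3\adj\widehat M(-\la)\,\si_3=TMT^{-1}$. Thus the reflection preserves
$\tau$ and $R$ and replaces $\nu(\la)$ by $\nu(-\la)$.

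\begin{lemma}\label{lem:persist}
Let $\mu_0$ be real.
\begin{itemize}
\item[(a)] If $\mu_0\le-m^2$, then $\nu_v(\la_0)=\nu_u(\la_0)$ for all
    $v\in\Iso(u)$.
\item[(b)] If $\mu_0>-m^2$, $N_u(\la_0)=0$, and $R''(\mu_0)>0$, then
    $\nu_v(\la_0)=\nu_u(\la_0)$ for all $v\in\Iso(u)$ close to $u$.
\end{itemize}
\end{lemma}

\begin{proof}
(a) We may assume that $\mu_0\le-a^2$. For $\mu\le-a^2$ we have
$R=A^2+|\mu+a^2|\,|B|^2$. Hence, for the orders in $\mu$ at $\mu_0$,
\[
    \ord R=\min\{2\ord A,\ 2\ord B+\ord(\mu+a^2)\}.
\]
By~\eqref{eq:N}, $\nu(\la_0)=\min\{\ord A,\ord B\}
=\lfloor\frac12\ord R\rfloor$ if $\la_0\ne0$. If $\la_0=0$, then $a=0$ and
$\nu(0)=\min\{2\ord A,2\ord B+1\}=\ord R$.

(b) Both $A_u$ and $B_u$ vanish at $\mu_0$, and $2A_u'^{\,2}\ge R''>0$
there. Choose a small interval in $(-a^2,\infty)$ around $\mu_0$ on which
$R>0$ except at $\mu_0$. For $v$ close to $u$ the function $A_v$ has a zero
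in this interval, and $R\le0$ at that zero by~\eqref{eq:R}. Therefore
$A_v(\mu_0)=B_v(\mu_0)=0$, and again $A_v'(\mu_0)\ne0$. Both orders thus
equal $1$ if $\la_0\ne0$ and $2$ if $\la_0=0$.
\end{proof}

\begin{lemma}\label{lem:ell}
Suppose that $N(\la_0)=0$ and that either $\mu_0>0$, or $-m^2<\mu_0\le0$
and $\max\{a,b\}\ge0$. Then $R''(\mu_0)>0$.
\end{lemma}

\begin{proof}
If $\mu_0\le0$, then $m>0$ and we may assume that $a>0$. We shall express
$R''(\mu_0)$ through the determinant of a quadratic form and then show that
this form is positive.

Let $s_a:=\sqrt{\mu+a^2}$ and $s_b:=\sqrt{\mu+b^2}$ be the branches that
are positive at $\mu_0$. By~\eqref{eq:R}, $\tau=\pm s_as_b$ at $\mu_0$.
Define functions $h$ and $k$ of $\mu$ near $\mu_0$ as follows:
\begin{itemize}
\item[(i)] if $\mu_0\ne0$ and $\tau(\mu_0)<0$, then $h=a-s_a$, $k=b-s_b$;
\item[(ii)] if $\mu_0\ne0$ and $\tau(\mu_0)>0$, then $h=a+s_a$, $k=b-s_b$;
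\item[(iii)] if $\mu_0=0$, then $h=a+s_a$,
    $k=b+s_b\operatorname{sign}b$.
\end{itemize}
Since $M(0)=-abI$, in all cases $\rho:=(h-a)(k-b)$ equals $-\tau$ at
$\mu_0$. The functions
\[
    c:=h^2+\mu=2h(h-a),\qquad d:=k^2+\mu=2k(k-b)
\]
do not vanish at $\mu_0$. With a dot denoting $d/d\mu$, we have
$\dot h=h/c$ and $\dot k=k/d$.

Consider the matrix problem
\begin{equation}\label{eq:XY}
    X'=QX+Y,\quad Y'=-QY-\mu X,\qquad X(0)=I,\quad Y(0)=hI,
\end{equation}
and put $Z(\mu):=Y(1)+kX(1)$. This is the Sturm--Liouville equation with
the potential $Q'+Q^2\in W_2^{-1}$, written through the quasi-derivative
$Y$ as in~\cite{SS}. Its solution is
\begin{align*}
    2\la X&=T(x,\la)K_h(\la)-T(x,-\la)K_h(-\la),\\
    2i\si_3Y&=T(x,\la)K_h(\la)+T(x,-\la)K_h(-\la),
\end{align*}
so that
$2i\la\si_3Z=K_k(\la)T(\la)K_h(\la)-K_k(-\la)T(-\la)K_h(-\la)$. The
relation $h^2-2ah=\mu$ gives $(h-a)K_h(\la)=-i\si_3K_a(\la)K_h(-\la)$, and
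likewise for $k$ and $b$. Consequently,
\[
    -2i\rho\si_3Z=K_k(-\la)T(-\la)(K_a\si_3)^{-1}\,
        \frac{M+\rho I}\la\,K_a\si_3K_h(-\la).
\]
The factor $(M+\rho I)/\la=(\tau+\rho)I/\la-iN$ vanishes at $\la_0$; for
$\la_0=0$ we use that $\tau+\rho$ is even in $\la$. Hence $Z(\mu_0)=0$.
Since $\det(M+\rho I)=2\rho(\rho+\tau)$ and $\mu R=\rho^2-\tau^2$, taking
determinants gives $cdR=2\rho(\rho-\tau)\det Z$. Thus at $\mu_0$
\begin{equation}\label{eq:R2}
    cd\,R''=8\rho^2\det\dot Z .
\end{equation}

From now on everything is evaluated at $\mu_0$. The matrices $Q$, $X$, $Y$
and their $\mu$-derivatives preserve the real plane
$\cV:=\{\xi\in\bC^2\mid\xi_2=\ov{\xi_1}\}$. We regard them as operators on
this Euclidean plane, where $Q$ is symmetric and traceless and $i\si_3$ is
a rotation through a right angle. Differentiation in $x$ shows that
$X^{\mathrm t}Y$ is symmetric and that
\[
    \mu_0\det X+\det Y\equiv c,\qquad
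    (X^{\mathrm t}\dot Y-Y^{\mathrm t}\dot X)'=-X^{\mathrm t}X .
\]
As $Y(1)=-kX(1)$, we obtain $\det X(1)=c/d$ and
\[
    -X(1)^{\mathrm t}\dot Z=F:=\int_0^1X^{\mathrm t}X\,dx
        -\dot hI-\dot kX(1)^{\mathrm t}X(1).
\]
By~\eqref{eq:R2}, $R''=8\rho^2c^{-2}\det F$. It remains to prove that
$F>0$. In case~(i) this is clear, since $\dot h,\dot k<0$.

In cases (ii) and (iii) we have $h>0$ and $c>0$. For $0\ne\xi\in\cV$ put
$\chi:=X\xi$, $\zeta:=Y\xi$, and $w:=\chi\cdot\zeta$. Then
\[
    w'=|\zeta|^2-\mu_0|\chi|^2,\qquad w(0)=h|\xi|^2>0,\qquad
    w(1)=-k|\chi(1)|^2 .
\]
If $\mu_0>0$, then $k<0$ by definition. If $\mu_0\le0$, then $w$ is
nondecreasing, which again forces $k<0$ (and $b<0$ in case~(iii)). So
$k=b-s_b<0$, $d>0$, and $w(1)>0$. Since $c>\max\{\mu_0,0\}$, we have
$w(0)-w(x_0)<c\int_0^1|\chi|^2dx$ for every $x_0\in[0,1]$, and therefore
\begin{equation}\label{eq:F}
    F\xi\cdot\xi=\int_0^1|\chi|^2dx-\frac{w(0)}c+\frac{w(1)}d
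        >\frac{w(1)}d-\frac{w(x_0)}c .
\end{equation}
If $d\le c$, the choice $x_0=1$ finishes the proof.

Let $d>c$, so that $\det X(1)<1$. If $X^{\mathrm t}Y$ were nonnegative on
$[0,1]$, the equality $(\det X)'=\det X\cdot\tr(YX^{-1})$ would make
$\det X$ nondecreasing. Hence $w$ changes sign for some $\xi$, and in
particular $\mu_0>0$. For any $\xi\ne0$ the zeros of $w$ are simple.
Indeed, if $w=w'=0$ at some point, then one of the vectors
$\zeta\pm i\la_0\si_3\chi$ vanishes there. By~\eqref{eq:XY} this vector
solves the equation $y'=(-Q\pm i\la_0\si_3)y$, so it vanishes at $x=0$,
which contradicts $\zeta(0)=h\chi(0)\ne0$. Since $w(0)$ and $w(1)$ are
positive, the number of zeros of $w$ is constant on the connected set
$\cV\setminus\{0\}$. Thus $w$ has a zero $x_0$ for every $\xi\ne0$,
and~\eqref{eq:F} gives $F>0$.
\end{proof}

\begin{lemma}\label{lem:nonreal}
If $\max\{a,b\}\ge0$, then $N(\la_0)\ne0$ whenever $\mu_0\notin\bR$.
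\end{lemma}

\begin{proof}
We may assume that $b\ge0$. For $\Im\la>0$ the matrices $T$ and $\ti T$
increase the form $[\,\cdot\,]$, and $K_b/(\la+ib)$ does not decrease it.
Hence the analytic function
\[
    \alpha(\la):=\frac{(\ti TK_bT)_{11}}{\la+ib}
        =\frac{M_{11}}{(\la+ia)(\la+ib)}
\]
satisfies $|\alpha|>1$ in the upper half-plane. On the imaginary axis it
is real by~\eqref{eq:N} and positive by its asymptotics. Thus
$f(z):=\log\alpha(iz)$ maps the right half-plane into itself and the
positive half-axis into itself. By the Schwarz--Pick lemma $f$ does not
increase the hyperbolic distance to this half-axis. This is Brune's
inequality for positive real functions,
\begin{equation}\label{eq:brune}
    |\arg f(z)|\le|\arg z| .
\end{equation}

Suppose that $N(\la_0)=0$. By~\eqref{eq:N}, $N$ then vanishes at
$\pm\la_0$ and $\pm\ov{\la_0}$, so we may take $\la_0=iz$ with
$\theta:=\arg z\in(0,\pi/2)$. As $M(\la_0)$ is scalar, $M_{11}^2=\det M$
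there, i.e.,
\[
    e^{2f(z)}=\frac{(z-a)(z-b)}{(z+a)(z+b)} .
\]
For $a\ge0$ this contradicts $|\alpha|>1$. Let $a<0$ and put
$q(s):=2z/(z^2-s^2)$. Then $\exp\int_0^xq\,ds=(z+x)/(z-x)$ and
$\int_0^\infty q\,ds=-i\pi$. Hence, for some integer $l$,
\[
    2f(z)=\int_0^\infty
    \bigl(2l+\mathbf 1_{(0,|a|)}(s)-\mathbf 1_{(0,b)}(s)\bigr)q(s)\,ds .
\]
The expression in brackets takes at most two consecutive integer values
and so does not change sign. For $s>0$ the number $q(s)=2/(z-s^2/z)$ lies
in the open convex cone $\theta-\pi<\arg q<-\theta$. Therefore $f(z)$ is
zero or lies in this cone or in its opposite. This
contradicts $|\alpha|>1$ or~\eqref{eq:brune}.
\end{proof}

Call a compact invariant subset $\cY$ of an isospectral set \emph{tame} if
for every $\la_0\in\bC$ the function $v\mapsto\nu_v(\la_0)$ is locally
constant on~$\cY$. The condition $N_v(\la_0)\ne0$ is open in $v$, so the
three lemmata have the following consequence.

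\begin{corollary}\label{cor:tame}
If $\max\{a,b\}\ge0$, then every isospectral set is tame.
\end{corollary}

\section{Stability and almost periodicity}\label{sec:stab}

We next prove that two solutions starting close to each other in a tame
set $\cY$ remain close for all times. The coefficients $a$ and $b$ are
arbitrary here. We say that $G$ \emph{intertwines} $u$ and $v$ if
$N_vG=GN_u$, and we first construct such functions on the discs $D_j'$.

\begin{lemma}\label{lem:high}
Let $\cY\subset\cU_n$, $u,v\in\cY$, and $|j|>n$. If
$\eps:=\eps_j(u)+\eps_j(v)$ is smaller than an absolute constant, then $u$
and $v$ are intertwined on $\ov{D_j'}$ by an analytic function $G_j$ with
$|G_j-\Lambda_j|\le C\eps$. Here $\Lambda_j$ is a constant diagonal unitary
matrix and $C$ is an absolute constant.
\end{lemma}

\begin{proof}
By~\eqref{eq:real}, $R(\la^2)$ has a real zero $\la_j\in D_j$, and
$|\la_j-\pi j/2|\le C\eps$ by~\eqref{eq:E}. Let $w$ be $u$ or $v$. At
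$\la_j$ the entries of $N_w$ satisfy $N_{21}=-\ov{N_{12}}$ and
$|N_{12}|=|A|$. Hence $N_w(\la_j)e_w=0$ for some
$e_w=(1,\om_w)^{\mathrm t}$ with $|\om_w|=1$. Put
\[
    q(\la):=\frac{\la-\la_j}{\la-\pi j/2}\,\la\sin2\la ,
\]
and let $\Theta_w$ be the matrix with columns $e_w$ and $N_we_w/q$. It is
analytic on $\ov{D_j'}$, because the only zero of $q$ there is a simple one
at $\la_j$. By~\eqref{eq:E} on $\partial D_j'$ and the maximum principle,
\[
    \Theta_w=\begin{pmatrix}1&0\\0&\om_w\end{pmatrix}
        \begin{pmatrix}1&1\\1&-1\end{pmatrix}+O(\eps).
\]
Since $N_w^2=RI$, we have
\[
    \Theta_w^{-1}N_w\Theta_w=\begin{pmatrix}0&R/q\\q&0\end{pmatrix}
\]
for both values of $w$. It remains to put $G_j:=\Theta_v\Theta_u^{-1}$ and
$\Lambda_j:=\diag(1,\om_v/\om_u)$.
\end{proof}

\begin{lemma}\label{lem:low}
For every $n$ and $\eps>0$ there is $\delta>0$ such that any $u,v\in\cY$
with $\|u-v\|<\delta$ are intertwined on $\ov{D_0'}$ by an analytic
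function $G_0$ with $|G_0-I|\le\eps$.
\end{lemma}

\begin{proof}
By compactness it suffices to treat $u$ and $v$ close to a fixed $w\in\cY$.
Let $p$ be a polynomial whose zeros are those of $N_w$ in $\ov{D_0'}$, with
the same orders. The entries of $N_w/p$ have no common zero in this disc.
By B\'ezout's identity for analytic functions, there is a traceless
analytic matrix $P$ on $\ov{D_0'}$ with $\tr(PN_w)=p$, that is,
$N_wP+PN_w=pI$. Since $\cY$ is tame, $N_u/p$ is entire for all $u\in\cY$
close to $w$, and it depends continuously on $u$ by the maximum principle.
Put
\[
    G_0:=(N_vP+PN_u)/p .
\]
This function intertwines $u$ and $v$ because $N_u^2=N_v^2=RI$, and it
tends to $I$ uniformly as $u,v\to w$.
\end{proof}

\begin{theorem}\label{thm:stab}
Let $\cY$ be tame. For every $\eps>0$ there is $\delta>0$ such that
$u,v\in\cY$ and $\|u-v\|<\delta$ imply
$\sup_{t\in\bR}\|u(t)-v(t)\|\le\eps$. Every solution in $\cY$ is almost
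periodic in $\cH$, and also in $W_2^1(0,1)$ if it has finite energy.
\end{theorem}

\begin{proof}
Constants denoted by $C$ depend on $\cY$ only. Given a small $\eta>0$, use
Lemma~\ref{lem:E} to choose $n$ such that $\cY\subset\cU_n$ and
$\sum_{|j|>n}\eps_j(w)^2\le\eta^2$ for all $w\in\cY$. Let $G_j$ and
$\Lambda_j$ be given by Lemmata~\ref{lem:high} and~\ref{lem:low}, with
$\Lambda_0:=I$. Fix $t\in\bR$ and put
\[
    G^t:=\Psi_vS_vS_u^{-1}\Psi_u^{-1}\ \text{ on }\Omega_n,\qquad
    G_j^t:=\Psi_vG_j\Psi_u^{-1}\ \text{ on }\ov{D_j'} .
\]
By Lemma~\ref{lem:lax} each $G_j^t$ intertwines $u(t)$ and $v(t)$. By
Lemma~\ref{lem:BA}, $G^t=S_{v(t)}e^{\Xi_v-\Xi_u}S_{u(t)}^{-1}$, so that
\begin{equation}\label{eq:growth}
    \log^+|G^t(\la)|=o(|\la|)\ \text{ in }\Omega_n,\qquad
    G^t(iy)\to I\ \text{ as }y\to\pm\infty .
\end{equation}

On the annulus $\bA_j$ the matrix $\Delta_j:=S_v^{-1}G_jS_u$ commutes with
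$\si_3$ by~\eqref{eq:S} and is therefore diagonal. So it commutes with the
exponential factor in Lemma~\ref{lem:BA}, and
\[
    J_j:=(G^t)^{-1}G_j^t\Lambda_j^{-1}
    =\Psi_uS_u\Delta_j(\Psi_uS_u)^{-1}\Lambda_j^{-1}
    =S_{u(t)}\Delta_jS_{u(t)}^{-1}\Lambda_j^{-1}.
\]
Time enters the last expression only through the point $u(t)\in\cY$. For
$|j|>n$, \eqref{eq:S} and Lemma~\ref{lem:high} give
\[
    \max_{\bA_j}|J_j-I|\le C\bigl(\eps_j(u)+\eps_j(v)+\eps_j(u(t))\bigr),
\]
and the $\ell_2$-norm of this sequence is at most $C\eta$. Also
$|J_0-I|\le4|\Delta_0-I|$. By Lemma~\ref{lem:low} and continuity of $S_w$
in $w$, we can choose $\delta$, independent of $t$, so that
$C_n\max_{\bA_0}|J_0-I|\le\eta$, where $C_n$ is the constant of
Lemma~\ref{lem:fact}.

That lemma provides invertible functions $\Gamma$ on $\Omega_n$ and
$\Gamma_j$ on $\ov{D_j'}$, all within $C\eta$ of $I$, such that
$\Gamma J_j=\Gamma_j$ on $\bA_j$ and $\Gamma(iy)\to I$. The function
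$W:=G^t\Gamma^{-1}$ equals $G_j^t\Lambda_j^{-1}\Gamma_j^{-1}$ on $\bA_j$
and hence extends to an entire function. By~\eqref{eq:growth} and the
maximum principle in the discs $D_j$, it has zero exponential type. It
tends to $I$ along the imaginary axis, so $W\equiv I$ by the
Phragm\'en--Lindel\"of principle~\cite{Lev}. Thus $G_0^t=\Gamma_0$, and
\[
    \max_{|\la|\le1}|N_{v(t)}-N_{u(t)}|
    =\max_{|\la|\le1}|\Gamma_0N_{u(t)}\Gamma_0^{-1}-N_{u(t)}|\le C\eta
\]
for all $t\in\bR$. By Lemma~\ref{lem:uniq}, the continuous mapping that
takes $w\in\cY$ to the restriction of $N_w$ to the closed unit disc is
injective. As $\cY$ is compact, its inverse is uniformly continuous. Since
$\eta$ was arbitrary, the first claim follows.

Any sequence $(t_l)$ has a subsequence along which $u(t_l)$ converges in
$\cY$. The translates $u(\cdot+t_l)$ then converge uniformly on $\bR$, so
the solution is almost periodic in $\cH$.

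Finally, let $u\in W_2^1$ and let $\cY_0$ be the closure of its orbit in
$\cH$. By almost periodicity, every orbit in $\cY_0$ is dense in $\cY_0$.
The energy, extended by $+\infty$ outside $W_2^1$, is conserved and lower
semicontinuous on $\cH$. It is therefore constant on $\cY_0$. A sequence
converging in $\cY_0$ thus converges weakly in $W_2^1$ and uniformly on
$[0,1]$, and equality of the energies makes the convergence strong in
$W_2^1$. So the two norms define the same topology on the compact set
$\cY_0$, which proves the last claim.
\end{proof}

Together with Corollary~\ref{cor:tame}, this gives the positive half of
our main result.

\begin{theorem}\label{thm:ap}
Suppose that $\max\{a,b\}\ge0$. Then the solution of~\eqref{eq:NLS} with
any initial value in $\cH$ is almost periodic in $\cH$. If the initial
value belongs to $W_2^1(0,1)$, the solution is almost periodic in
$W_2^1(0,1)$.
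\end{theorem}

\section{The case of two attractive endpoints}\label{sec:attr}

Assume now that $a,b<0$. We show that the conclusion of
Theorem~\ref{thm:ap} fails for every such pair, though only on a nowhere
dense set of data. Let $L$ denote the selfadjoint operator $-d^2/dx^2$ with
the boundary conditions of~\eqref{eq:NLS}.

\begin{lemma}\label{lem:wave}
Problem~\eqref{eq:NLS} has a solution $e^{-i\om t}\phi(x)$, $\om\in\bR$,
such that $\phi$ is real and smooth, $\phi$ changes sign, and the operator
$L_+:=L-\om+6\phi^2$ is positive definite.
\end{lemma}

\begin{proof}
For $\gamma>0$ define $p_a,p_b>\sqrt\gamma$ by
$p_a-\gamma/p_a=\sqrt{4a^2-m^2}$ and $p_b-\gamma/p_b=\sqrt{4b^2-m^2}$. The
solution of
\[
    \phi'=\bigl((\phi^2-\gamma)^2+m^2\phi^2\bigr)^{1/2},\qquad
    \phi(0)=-p_a,
\]
reaches the value $p_b$ at the point
\[
    x(\gamma)=\int_{-p_a}^{p_b}
        \bigl((p^2-\gamma)^2+m^2p^2\bigr)^{-1/2}\,dp .
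\]
By Fatou's lemma $x(\gamma)\to\infty$ as $\gamma\to0$. The substitution
$p=s\sqrt\gamma$ gives $x(\gamma)=O(\gamma^{-1/2}\log\gamma)$ as
$\gamma\to\infty$. Choose $\gamma$ with $x(\gamma)=1$. Then
$\phi''=2\phi^3-\om\phi$ with $\om=2\gamma-m^2$, and the boundary
conditions hold because $(\phi'/\phi)^2=(\phi-\gamma/\phi)^2+m^2$.

The function $\psi:=\phi'>0$ solves $\psi''=(6\phi^2-\om)\psi$. Hence the
quadratic form of $L_+$ equals
\[
    \int_0^1\psi^2\bigl|(f/\psi)'\bigr|^2dx
    +\Bigl(2a-\frac{\psi'(0)}{\psi(0)}\Bigr)|f(0)|^2
    +\Bigl(2b+\frac{\psi'(1)}{\psi(1)}\Bigr)|f(1)|^2 .
\]
At both endpoints $\phi\phi''-\phi'^{\,2}=\phi^4-\gamma^2>0$. Dividing by
$\phi\phi'$, which is negative at $0$ and positive at $1$, we see that both
boundary coefficients are positive. Since the spectrum of $L_+$ is
discrete, the lemma follows.
\end{proof}

The linear instability in the next proof is of the type found by
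Jones~\cite{J} and Grillakis~\cite{Gr}, and the unstable solution is
obtained by Poincar\'e's series.

\begin{theorem}\label{thm:nonap}
If $a,b<0$, then~\eqref{eq:NLS} has a solution of finite energy that is
not almost periodic in $\cH$.
\end{theorem}

\begin{proof}
The substitution $u=e^{-i\om t}(\phi+w)$ leads to the equation
\[
    w_t=\cL w+Q_2(w,w)+Q_3(w,w,w)
\]
in $W_2^1$, regarded as a real space. Here $Q_2$ and $Q_3$ are bounded
multilinear mappings, and $\cL(f+ig)=L_-g-iL_+f$ for real $f,g$, where
$L_-:=L_+-4\phi^2$. Being a bounded perturbation of $-iL$, the operator
$\cL$ generates a group and has compact resolvent.

Since $L_-\phi=0$ and $\phi$ changes sign, $L_-$ has a negative eigenvalue.
On the other hand, $L_-+s^2L_+^{-1}\ge2s-4\max\phi^2$ for $s>0$. The lowest
eigenvalue of $L_-+s^2L_+^{-1}$ therefore vanishes for some $s>0$. If $g$
is a corresponding real eigenfunction, then $-sL_+^{-1}g+ig$ is an
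eigenvector of $\cL$ with eigenvalue $s$.

Let $\si>0$ be the largest real eigenvalue of $\cL$ and $w_1$ its
eigenvector. The operators $(l\si-\cL)^{-1}$, $l\ge2$, exist and are
uniformly bounded by the Hille--Yosida estimate. Define recursively
\[
    w_l:=(l\si-\cL)^{-1}\Bigl(\sum_{i+j=l}Q_2(w_i,w_j)
        +\sum_{i+j+k=l}Q_3(w_i,w_j,w_k)\Bigr).
\]
The norms of the $w_l$ are majorized by the Taylor coefficients of the
analytic solution $y(z)$ of $y=C(z+y^2+y^3)$, $y(0)=0$. Hence
$w(t):=\sum_{l\ge1}e^{l\si t}w_l$ converges for all $t$ near $-\infty$,
together with the series for $w_t$ and $\cL w$. It yields a solution $u$
of~\eqref{eq:NLS}, which extends to all times.

The distance from $u(t)$ to the circle $\{e^{i\theta}\phi\mid\theta\in\bR\}$
tends to zero as $t\to-\infty$. It is not identically zero, since otherwise
$w$ would be constant. Such a function is not almost periodic, and
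therefore neither is $u$.
\end{proof}

\begin{theorem}\label{thm:generic}
Let $a,b<0$. The initial values of almost periodic solutions contain a
neighbourhood of zero and an open dense subset of $\cH$.
\end{theorem}

\begin{proof}
By Theorem~\ref{thm:stab} it suffices to prove that $\Iso(u)$ is tame for
such sets of~$u$. Lemmata~\ref{lem:persist} and~\ref{lem:ell} take care of
all $\la_0$ with $\mu_0\le-m^2$ or $\mu_0>0$. For $u\in\cU_n$ this includes,
by~\eqref{eq:real}, all zeros of $R$ with $|\mu|\ge l_n^2$.

Put $e(x,\mu):=\cos2\la(1-x)+b\la^{-1}\sin2\la(1-x)$. This function solves
$-e''=4\mu e$ and satisfies the boundary condition at $x=1$. For real
$s\to0$, iteration of~\eqref{eq:T} gives, locally uniformly in $\mu$,
\[
    A_{su}=A_0+O(s^2),\qquad
    B_{su}=2s\int_0^1u(x)e(x,\mu)\,dx+O(s^3),
\]
where $2A_0(\mu)=e'(0,\mu)-2ae(0,\mu)$. Thus the zeros $\mu_1,\mu_2,\dots$
of $A_0$ are real and simple, and the $e_i:=e(\cdot,\mu_i)$ are the
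eigenfunctions of $L$. Also $\mu_i\ne-a^2$, because $e^{2ax}$ is an
eigenfunction only if $a+b=0$.

Choose $n$ with $0\in\cU_n$. If $\|v\|$ is small enough, then $v\in\cU_n$,
all zeros of $A_v$ in the disc $|\mu|<l_n^2$ are real, and $R_v''>0$ at
these zeros, since $R_v$ is close to $A_0^2$. So Lemma~\ref{lem:persist}
applies to the remaining zeros of $N_v$. As the norm is constant on
isospectral sets, those near zero are tame.

Next, let $\mathcal G_n$ be the open set of $u\in\cU_n$ for which $R_u$ has
only simple zeros in $|\mu|<l_n^2$. A zero of $N_v$ with $\mu_0\ne-a^2$ is
a multiple zero of $R_v$, so $\Iso(u)$ is tame for $u\in\mathcal G_n$. To
prove that $\bigcup\mathcal G_n$ is dense, take $u$ with
$\int_0^1ue_i\,dx\ne0$ for all $i$; such $u$ are dense. Choose $n$ so that
$su\in\cU_n$ for $0\le s\le1$. The discriminant of the zeros of $R_{su}$ in
$|\mu|<l_n^2$ is real-analytic in $s\in[0,1]$. It is nonzero for small
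$s>0$, because
\[
    \lim_{s\to0}s^{-2}R_{su}(\mu_i+sz)
    =A_0'(\mu_i)^2z^2-4(\mu_i+a^2)\Bigl|\int_0^1ue_i\,dx\Bigr|^2
\]
has two distinct roots. Hence $su\in\mathcal G_n$ for values of $s$
arbitrarily close to~$1$.
\end{proof}

Theorems~\ref{thm:ap} and~\ref{thm:nonap} answer the question posed in the
introduction.

\begin{corollary}\label{cor:main}
Let $a,b\in\bR$. All solutions of~\eqref{eq:NLS} with initial values in
$L_2(0,1)$ are almost periodic in time if and only if $\max\{a,b\}\ge0$.
\end{corollary}

\appendix

\section{Well-posedness}\label{sec:WP}

We adapt Bourgain's $L_2$ theory to the Robin operator $L$, now with
arbitrary real $a$ and $b$, and record the trace property used in
Section~\ref{sec:time}. A solution of~\eqref{eq:NLS} means a function in
$C(\bR;\cH)\cap L_{4,\mathrm{loc}}([0,1]\times\bR)$ that satisfies
\[
    u(t)=e^{-itL}u(0)-2i\int_0^te^{-i(t-s)L}|u(s)|^2u(s)\,ds .
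\]

\begin{proposition}\label{pro:WP}
For every initial value in $\cH$ there is a unique solution, and its norm
is conserved. For each compact interval $J$ the solution depends
continuously on the initial value in $C(J;\cH)\cap C([0,1];L_2(J))$. If
$u(0)\in W_2^1$, then $u\in C(\bR;W_2^1)$ and the energy is conserved. If
$u(0)$ is in the domain of $L$, then $u$ is locally Lipschitz in $\cH$ and
locally bounded in that domain.
\end{proposition}

\begin{proof}
The eigenvalues of $L$ are $\pi^2j^2+O(1)$, $j\ge0$, and the normalized
eigenfunctions are $\sqrt2\cos\pi jx+O(1/(1+j))$ uniformly in $x$. Let
$L_0$ have the same eigenfunctions and the eigenvalues $\pi^2j^2$. For
$J=[0,t_0]$, $t_0\le1$, we have
\[
    \|e^{-itL_0}f\|_{L_4([0,1]\times J)}\le Ct_0^{1/8}\|f\|,\qquad
    \sup_x\|(e^{-itL_0}f)(x)\|_{L_2(J)}\le C\|f\| .
\]
For the cosine series the first bound is Bourgain's embedding
$X^{0,3/8}\subset L_4$~\cite{Bo}, applied to a free wave cut off at the
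time scale $t_0$; the remainder is bounded pointwise by $C\|f\|$. The
second bound follows from orthogonality of the functions
$e^{-i\pi^2j^2t}$. As $L-L_0$ is bounded, Duhamel's formula transfers both
bounds to $L$.

By duality and the Christ--Kiselev lemma~\cite{CK}, the Duhamel integral
maps $L_{4/3}([0,1]\times J)$ to $L_4([0,1]\times J)$ with norm
$O(t_0^{1/4})$, and boundedly to $C(J;\cH)$ and $C([0,1];L_2(J))$.
Continuity in $x$, here and for free waves, follows by approximation with
finite sums of eigenfunctions. The contraction principle in $L_4$ gives
existence, uniqueness, and continuous dependence for a time that depends
only on $\|u(0)\|$.

The form domain $W_2^1$ of $L$ is an algebra invariant under $e^{-itL}$.
The usual energy argument~\cite[Ch.~3]{Ca} therefore gives global solutions
in $W_2^1$ with conserved norm and energy. By approximation the norm is
conserved for all data, and all solutions are global. Finally, for $u(0)$
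in the domain of $L$, Gronwall's inequality gives
$\|u(t+s)-u(t)\|\le C\|u(s)-u(0)\|\le C'|s|$ locally in $t$ and $s$, and
the equation then bounds $\|Lu(t)\|$.
\end{proof}

\section{Factorization of matrix functions close to the identity}
\label{sec:fact}

The following is a version of Cartan's lemma for the infinite family of
annuli introduced in Section~\ref{sec:time}. All functions are continuous
on the indicated closed sets and analytic in their interiors.

\begin{lemma}\label{lem:fact}
There are absolute constants $c_*,C_*>0$ and, for each $n$, a constant
$C_n\ge1$ with the following property. Let $J_j$ be matrix functions on
$\bA_j$, put $\eta_j:=\max|J_j-I|$, and suppose that
\[
    \eta:=C_n\eta_0+\Bigl(\sum_{|j|>n}\eta_j^2\Bigr)^{1/2}\le c_* .
\]
Then there are functions $\Gamma$ on $\Omega_n$ and $\Gamma_j$ on
$\ov{D_j'}$, all within $C_*\eta\le1/2$ of $I$, such that
$\Gamma J_j=\Gamma_j$ on $\bA_j$ and $\Gamma(iy)\to I$ as $y\to\pm\infty$.
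\end{lemma}

\begin{proof}
For $f$ on $\bA_j$ let $P_jf$ be the part of its Laurent series with
negative powers. The other part is a Cauchy integral over $\partial D_j'$,
so $P_jf$ is bounded on $\partial D_j$ by a multiple of $\max|f|$. By the
maximum principle we get, outside $D_j$,
\[
    |P_jf(\la)|\le\frac{C\max|f|}{|\la-\pi j/2|}\quad(|j|>n),\qquad
    |P_0f(\la)|\le\frac{C_n\max|f|}{|\la|}.
\]
The sum $\sum_{|j|>n}|\la-\pi j/2|^{-2}$ is bounded on $\Omega_n$ by an
absolute constant and tends to zero as $|\Im\la|\to\infty$. By the
Cauchy--Schwarz inequality, the linear operator in the equation
\[
    \Gamma=I+\sum_jP_j\bigl[\Gamma(I-J_j)\bigr]
\]
has norm at most $C\eta$ on bounded functions on $\Omega_n$. For small
$c_*$ the equation thus has a solution with $|\Gamma-I|\le2C\eta$, and
$\Gamma(iy)\to I$. The sum of all terms but the $j$-th is analytic in
$D_j'$, whence $P_j\Gamma=P_j[\Gamma(I-J_j)]$, i.e., $P_j(\Gamma J_j)=0$.
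So $\Gamma J_j$ extends to a function $\Gamma_j$ on $\ov{D_j'}$, and the
maximum principle gives the bound for $\Gamma_j-I$.
\end{proof}

\end{document}
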